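\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Nh}{\mathcal{N}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rem}{\medskip\noindent{\bf Remark}\ }{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hspace*{\fill}$\Box$\medskip}
\begin{document}
\title{Determinants on von Neumann algebras, Jensen's formula and Ljapunov exponents without transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the Fuglede--Kadison determinant of every polynomial operator in the crossed product of a finite von Neumann algebra by $\Z$. The coefficients may be singular and need only be log-integrable. This removes the hypotheses from a theorem of Deninger. The proof rests on a Jensen formula in which zeros are replaced by solutions of a difference equation. It also gives an Oseledets decomposition for equations of infinite order, and a multiplicative ergodic theorem with almost uniform convergence which proves two conjectures of Bowen, Hayes and Lin.
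\end{abstract}

\section{Introduction}

Let $\gamma$ be an ergodic automorphism of a probability space $(\Omega,P)$, and let $U$ be the canonical unitary in $L^\infty(\Omega)\rtimes_\gamma\Z$. Deninger \cite{D} posed the problem of finding the Fuglede--Kadison determinant of the operators $\Phi=\sum_{k=0}^N a_kU^k$. He solved it when the $a_k$ are bounded, $a_0=1$ and $\log|a_N|$ is integrable. Then $\log\det\Phi$ is the sum of the positive Ljapunov exponents of the companion matrix. More generally he treated $1-AU$ for a bounded matrix function $A$ with $\log^+\|A^{-1}\|$ integrable (\cite{D}, Theorems 9 and 10). If both $a_0$ and $a_N$ are allowed to be singular, there is no companion cocycle in either direction.

In this paper we solve the problem in general. Let the $a_k$ be measurable $d\times d$ matrix functions with $\log^+\|a_k\|$ integrable. In place of a cocycle we use the difference equation
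\begin{equation}\label{eq:diff}
\sum_k a_k(\gamma^n\omega)\,x_{n+k}=0 .
\end{equation}
Call $\chi$ a Ljapunov exponent of multiplicity $r$ if the two-sided solutions with $\|x_n\|\le e^{-\chi n+o(|n|)}$ form a space of dimension $r>0$ for almost all $\omega$. Theorem \ref{t:poly} states that
\begin{equation}\label{eq:main}
\log\det\Phi=\log c(\Phi)+\sum_j r_j\chi_j^+ .
\end{equation}
Here $\log c(\Phi)$ is the integral of the logarithm of an ordinary determinant, formed from the $a_k$ and the superexponentially decaying solutions. It equals $\int\log|\det a_0|\,dP$ whenever this integral is finite. If $c(\Phi)=0$, then \eqref{eq:main} means that $\det\Phi=0$. Otherwise there are at most $Nd$ exponents.

The method works for any finite von Neumann algebra $\Nh$ of coefficients with a trace preserving automorphism $\alpha$. After passing to matrices every polynomial has the determinant of an operator $B-AU$, and we prove
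\begin{equation}\label{eq:closed}
\ddet_{\Nh\rtimes\Z}(B-AU)^2=\ddet_\Nh\big(A\alpha(p)A^*+B(1-p)B^*\big)
\end{equation}
for all log-integrable $A$ and $B$. The projection $p$ is given by the initial values of the square summable solutions (Theorem \ref{t:pencil}).

Both formulas come from a result on Laurent series $\sum a_kU^k$ with exponentially decaying coefficients. The function $F(t)=\log\det\sum a_ke^{kt}U^k$ is convex, and the increase of its slope over an interval is the von Neumann dimension of the solutions with growth rates in that interval (Theorems \ref{t:jensen} and \ref{t:cross}). For matrix coefficients, $F$ is therefore piecewise linear, and \eqref{eq:diff} has an Oseledets decomposition even when its order is infinite (Theorem \ref{t:osel}). As in the classical Jensen formula on an annulus, the exponents of a two-sided series determine $F$ only up to an affine function.

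For $\Phi=1-AU$ with $A$ log-integrable we obtain a multiplicative ergodic theorem. With $A_n=A\alpha(A)\cdots\alpha^{n-1}(A)$, the operators $(A_nA_n^*)^{1/2n}$ converge almost uniformly to a limit $\Lambda$, and
\[
\log\det(1-AU)=\tau(\log^+\Lambda) .
\]
For bounded $A$, strong convergence and this formula can be deduced from the work of Haagerup and Schultz (\cite{HS1}, Theorem 8.1). Their invariant projections were extended to log-integrable operators in \cite{DSZ}. Bowen, Hayes and Lin \cite{BHL} proved convergence in measure for invertible cocycles with square integrable logarithm. For finite traces they conjectured almost uniform convergence, and the existence of growth rates on an essentially dense subspace. Corollary \ref{c:bhl} proves both conjectures, without invertibility and under a first moment condition.

There are related results in other directions. Oseledets splittings for singular matrices are constructed in \cite{FLQ}. A Thouless formula for block Jacobi matrices with invertible off-diagonal blocks is proved in \cite{CS}, and transfer operators for certain singular blocks are studied in \cite{SB}. For the duals of one-frequency Schr\"odinger operators, a multiplicative Jensen formula was found in \cite{GJYZ}, with exponents defined as limits along truncations. Center bundles for equations of infinite order were constructed in that setting in \cite{GJ}, and for small potentials in \cite{LWYZ}. We return to this in \S\,\ref{s:rot}.

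Our upper bound for the dimension uses a trace formula of the kind familiar from Callias' index theorem \cite{C}. The lower bound uses wandering subspaces and unitary colligations \cite{NF}, cf.\ \cite{MMS} for crossed products. The two growth conditions in Lemma \ref{l:au} are modelled on the spaces $E(T,r)$ and $F(T,r)$ of \cite{HS1}. The proofs of the main results use neither the theorems of \cite{HS1} nor that of Oseledets.

\section{Determinants and spaces of solutions}

Let $\Mh$ be a von Neumann algebra with a faithful normal finite trace $\tau$. The $*$-algebra $\tilde\Mh$ of affiliated operators contains $H=L^2(\Mh)$. Let $\Mh^\Delta$ consist of the log-integrable $X\in\tilde\Mh$, those with $\tau(\log^+|X|)<\infty$, and put $\det X=\exp\tau(\log|X|)$. We use the following facts from \cite{B} and \cite{HS2}, \S\,2.

\begin{itemize}
\item[\bf a] $\Mh^\Delta$ is a $*$-algebra on which $\det$ is multiplicative. If $\det X>0$, then $X^{-1}\in\Mh^\Delta$.
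\item[\bf b] If $X\in\Mh$ is triangular with respect to a projection, then $\det X$ is the product of the determinants of its two diagonal corners (\cite{B}, 1.8).
\item[\bf c] For $X\in\Mh^\Delta$ there is a unique measure $\mu_X$ of mass $\tau(1)$, the Brown measure, with $\int\log^+|\lambda|\,d\mu_X<\infty$ and $\log\det(z-X)=\int\log|z-\lambda|\,d\mu_X$ for all $z$. For bounded $X$ it is supported in the spectrum, and $\int|\lambda|^{2j}d\mu_X\le\|X^j\|_2^2$ for $j\ge1$. The last inequality also holds for $j\le-1$ if $X$ has a bounded inverse.
\end{itemize}

A module will mean a Hilbert right $\Mh$-module, and $\dim$ its von Neumann dimension \cite{L}. A bounded injective module map $K\to K'$ gives $\dim K\le\dim K'$, with equality if its range is dense. If $\dim K<\infty$, the algebra $\End(K)$ of module endomorphisms is finite, with a trace of total mass $\dim K$. We have $\End(H)=\Mh$.

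Let $I$ be an open interval. Consider $f(z)=\sum_{k\in\Z}f_kz^k$ with $f_k\in\Mh$ and $\sum\|f_k\|e^{kr}<\infty$ for $r\in I$. With $\mu$ the Haar probability measure on $S^1$, put
\[
J_f(r)=\int\log\det f(e^r\zeta)\,d\mu(\zeta),\qquad
J_{f,\eps}(r)=\frac12\int\tau\log\big(|f(e^r\zeta)|^2+\eps\big)\,d\mu(\zeta).
\]
Then $J_{f,\eps}$ decreases to $J_f$ as $\eps\downarrow0$. By {\bf c} we have
\begin{equation}\label{eq:lin}
J_{z-X}(r)=\int\max(r,\log|\lambda|)\,d\mu_X(\lambda).
\end{equation}

We treat two cases together.
\begin{itemize}
\item[(Z)] $s\le t$ are in $I$, the index $n$ runs over $\Z$, and $w(n)=\max(sn,tn)$.
\item[(N)] $f$ is a power series, $I$ is unbounded below, $s=-\infty$ and $t\in I$. The index $n$ runs over $n\ge0$, and $w(n)=tn$. By convention, {\it every derivative at $s=-\infty$ stands for $0$}.
\end{itemize}
Define the module
\[
S_{s,t}=\Big\{(x_n):\ x_n\in H,\ \ \sum_ne^{-2w(n)}\|x_n\|^2<\infty,\ \ \sum_kf_kx_{n+k}=0\ \text{ for all }n\Big\}.
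\]
Via $x_n\mapsto e^{-w(n)}x_n$ it is the kernel of the operator $T\in\Mh\ot B(\ell^2)$ with entries
\[
T_{nm}=e^{w(m)-w(n)}f_{m-n}.
\]
Since $w$ is subadditive and $I$ is open, we have $\|T_{n,n+k}\|\le\beta_k$ with $\sum(1+|k|)\beta_k<\infty$. The dimension of $S_{s,t}$ is the trace of the kernel projection of $T$. It can thus be computed in any faithful normal representation.

Let $T_r$ be the operator $T$ for $s=t=r$. It is the image of $f(e^r\,\cdot)$ under the usual embedding of the finite algebra $\Mh\ot L^\infty(S^1)$, whose trace is $X\mapsto\tau(X_{nn})$ for any $n$. In particular $T_r$ and $T_r^*$ are injective if $J_f(r)>-\infty$.

\begin{prop}\label{p:trace}
For $\eps>0$ the numbers
\[
\rho_\eps(n)=\tau\Big(\big[\eps(T^*T+\eps)^{-1}-\eps(TT^*+\eps)^{-1}\big]_{nn}\Big)
\]
are non-negative, and $\sum_n\rho_\eps(n)=J_{f,\eps}'(t)-J_{f,\eps}'(s)$. Hence $J_{f,\eps}$ is convex, and $J_f$ is either finite and convex or identically $-\infty$. For a power series both functions are non-decreasing, and $J_f(r)\to\log\det f_0$ as $r\to-\infty$.
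\end{prop}

\begin{proof}
Suppose that $D$ is a contraction with $X_2D=DX_1$. Then $D^*(X_2^*X_2+\eps)D\le X_1^*X_1+\eps$, so $(X_2^*X_2+\eps)^{1/2}D(X_1^*X_1+\eps)^{-1/2}$ is a contraction. Taking its adjoint gives
\begin{equation}\label{eq:comp}
D(X_1^*X_1+\eps)^{-1}D^*\le(X_2^*X_2+\eps)^{-1}.
\end{equation}
Fix $n$, and let $r=t$ if $n\ge0$ and $r=s$ otherwise. In case (Z) let $D$ be diagonal with entries $e^{rm-w(m)}\le1$. In case (N) let $D$ be restriction from $\Z$ to the half line. In both cases $D_{nn}=1$ and
\begin{equation}\label{eq:inter}
TD=DT_r,\qquad T_r^*D^*=D^*T^* .
\end{equation}
Applying \eqref{eq:comp} to these two relations we find
\[
\tau\big([(T^*T+\eps)^{-1}]_{nn}\big)\ge\tau\big([(T_r^*T_r+\eps)^{-1}]_{nn}\big)
=\tau\big([(T_rT_r^*+\eps)^{-1}]_{nn}\big)\ge\tau\big([(TT^*+\eps)^{-1}]_{nn}\big).
\]
Thus $\rho_\eps(n)\ge0$.

Put $G=(T^*T+\eps)^{-1}T^*$ and $c_k(n)=\tau(T_{n,n+k}G_{n+k,n})$. In case (N) extend $T$ and $G$ by zero to all of $\Z$. Then $|c_k(n)|\le\tau(1)\|G\|\beta_k$ and
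\[
\rho_\eps(n)=\tau([TG-GT]_{nn})=\sum_k\big(c_k(n)-c_k(n-k)\big).
\]
As $n\to+\infty$, the translates $(T_{n+i,n+j})_{i,j}$ are uniformly bounded and converge $*$-strongly to $T_t$. So the translates of $G$ converge strongly to $G_t=(T_t^*T_t+\eps)^{-1}T_t^*$, and
\[
c_k(+\infty)=\tau\big((T_t)_{0k}(G_t)_{k0}\big).
\]
The same holds at $-\infty$ with $s$ in place of $t$, except that $c_k(-\infty)=0$ in case (N). Telescoping and dominated convergence give
\[
\sum_n\rho_\eps(n)=\sum_kk\,\big(c_k(+\infty)-c_k(-\infty)\big).
\]
Now $\sum_kk\,c_k(+\infty)=\tau([\dot T_tG_t]_{00})$, where $\dot T_r=dT_r/dr$. The real part of this number is the derivative of $\frac12\tau([\log(T_r^*T_r+\eps)]_{00})=J_{f,\eps}(r)$ at $t$. Taking real parts proves the formula, and case (Z) gives convexity.

For a power series $J_{f,\eps}$ has the finite limit $\frac12\tau\log(|f_0|^2+\eps)$ at $-\infty$, so it is non-decreasing. The last assertion follows by interchanging the infima over $r$ and $\eps$.
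\end{proof}

\begin{theorem}\label{t:jensen}
If $J=J_f$ is finite and $s<t$, then in both cases
\[
\dim S_{s,t}=J'(t-)-J'(s+).
\]
\end{theorem}

\begin{proof}
{\bf 1. An upper bound.} In \eqref{eq:inter} the operators $D^*$ and $T_r^*$ are injective, so $T^*$ is injective. As $\eps\downarrow0$, the number $\rho_\eps(n)$ therefore tends to the trace of the $n$-th diagonal entry of the kernel projection of $T$. Fatou's lemma and the convergence of the convex functions $J_{f,\eps}$ to $J$ give
\begin{equation}\label{eq:upper}
\dim S_{s,t}\le\liminf_{\eps\downarrow0}\big(J_{f,\eps}'(t)-J_{f,\eps}'(s)\big)\le J'(t+)-J'(s-)<\infty .
\end{equation}

{\bf 2. The lower bound.} Rescaling $z$, we may assume $t=0$. Identify $(y_n)\in\ell^2(H)$ with the series $\sum e^{-w(n)}y_nz^n$. Then $T^*$ becomes multiplication by $\tilde f(z)=f(\bar z)^*$, and $J_{\tilde f}=J$. Convergence of such series in norm implies $L^2$-convergence on each circle $|z|=e^r$ with $s<r<0$. The power series among them form the usual Hardy space $H^2$ with values in $H$.

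Let $N$ be the intersection of $H^2$ with the closure of the range of $T^*$. It is a submodule with $zN\subset N$. The module $K=H^2\ominus N$ projects injectively into $\ker T$, so
\[
\kappa:=\dim K\le\dim S_{s,0}<\infty .
\]
With $L=N\ominus zN$ we have orthogonal decompositions
\[
K\oplus L=H^2\ominus zN=H\oplus zK .
\]
The endomorphism algebra of this module is finite, and $K\cong zK$. Hence the complements are isomorphic as well, and there is a unitary module map $u:H\to L$. Define a unitary $Q=(Q_{ij})\in\End(K\oplus H)$ by
\[
Q(k,\xi)=(k',\xi')\quad\text{if}\quad k+u\xi=\xi'+zk' .
\]
Taking $\xi=0$ and iterating shows that $k(z)=Q_{21}(1-zQ_{11})^{-1}k$. Taking $k=0$ then shows that the element $u(1)$ of $N$ is the $\Mh$-valued holomorphic function
\[
W(z)=Q_{22}+zQ_{21}(1-zQ_{11})^{-1}Q_{12},\qquad|z|<1 .
\]
Unitarity gives
\[
\begin{pmatrix}1-zQ_{11}&-zQ_{12}\\Q_{21}&Q_{22}\end{pmatrix}Q^*
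=\begin{pmatrix}Q_{11}^*-z&Q_{21}^*\\0&1\end{pmatrix}.
\]
The Schur complement of $1-zQ_{11}$ in the first matrix is $W(z)$. So {\bf a} and {\bf b} yield
\[
\det(1-zQ_{11})\det W(z)=\det(Q_{11}^*-z).
\]
Since $\|Q_{11}\|\le1$, the logarithm of the first factor has mean zero on circles of radius less than one, by {\bf c}. By \eqref{eq:lin}, the function $J_W$ is thus finite on $(-\infty,0)$ with all slopes in $[0,\kappa]$.

\medskip
\noindent{\bf Claim} {\it $J_W-J$ is convex on $(s,0)$, and non-decreasing in case (N).}
\medskip

\noindent{\bf Proof of the claim} Choose Laurent polynomials $g_i$ over $\Mh$, polynomials in case (N), with $h_i=\tilde fg_i\to W$. Fix $r\in(s,0)$ and work in $\Mh\ot L^\infty(S^1)$ on the circle of radius $e^r$. Multiplicativity gives
\[
\tfrac12\log\det\big(h_ih_i^*+\eps\tilde f\tilde f^*\big)-J(r)=J_{g_i,\eps}(r).
\]
If $Y\ge0$ is bounded with $\det Y>0$, then $X\mapsto\tau\log(X+Y)$ is $\|\cdot\|_1$-continuous on the bounded positive operators. Indeed, $\tau\log(X+Y+\delta)$ is $\delta^{-1}$-Lipschitz in $X$, and uniformly in $X$ we have
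\[
0\le\tau\log(X+Y+\delta)-\tau\log(X+Y)\le\int_0^\delta\tau\big((Y+v)^{-1}\big)\,dv\longrightarrow0\quad(\delta\downarrow0).
\]
We apply this to $Y=\eps\tilde f\tilde f^*$, noting that $\|h_ih_i^*-WW^*\|_1\to0$. It follows that
\[
J_W(r)-J(r)=\lim_{\eps\downarrow0}\ \lim_{i\to\infty}J_{g_i,\eps}(r),
\]
and Proposition \ref{p:trace} proves the claim.

\medskip
The claim gives $J'(0-)-J'(s+)\le J_W'(0-)-J_W'(s+)\le\kappa$ in both cases. For general $t$ we have thus shown
\begin{equation}\label{eq:lower}
J'(t-)-J'(s+)\le\dim S_{s,t}.
\end{equation}

{\bf 3. The end points.} Let $\sigma\in\End(S_{s,t})$ be the shift, $(\sigma x)_n=x_{n+1}$. The operator $e^{-t}\sigma$ is a contraction whose powers tend strongly to zero. This is clear in case (N). In case (Z) it holds because $w(n-j)+tj$ increases from $w(n)$ to $\infty$ with $j\ge0$, and the same is then true of $e^s\sigma^{-1}$. These powers also tend to zero in $\|\cdot\|_2$. By {\bf c}, the measure $\mu_\sigma$ is therefore concentrated on $s<\log|\lambda|<t$ in case (Z), and on $|\lambda|<e^t$ in case (N).

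Take $s<s'<t'<t$ in case (Z), and $s'=-\infty$, $t'<t$ in case (N). Apply \eqref{eq:lower} and \eqref{eq:lin} to $z-\sigma$ over $\End(S_{s,t})$. The solutions $(\sigma^jx)_j$ which are square summable for the weight attached to $s',t'$ form a module. Its dimension is at least the $\mu_\sigma$-measure of the corresponding open annulus or disc. Taking zeroth coordinates sends $(\sigma^jx)_j$ to $x$, and maps this module boundedly and injectively into $S_{s',t'}$. By \eqref{eq:upper} that measure is at most
\[
J'(t'+)-J'(s'-)\le J'(t-)-J'(s+).
\]
Now let $s'\to s$ and $t'\to t$. Since $\mu_\sigma$ has mass $\dim S_{s,t}$, the theorem follows.
\end{proof}

For functions of degree one we can also determine $J_f$ itself. Let $f=X-zY$. Let $p_t\in\Mh$ be the projection onto the closure of $\{x_0:x\in S_{-\infty,t}\}$. Equivalently, $p_t$ is the support of $\Pi_{00}$, where $\Pi$ is the kernel projection of $T$ in case (N). Call a projection $p\in\Mh$ {\it invariant} if $XpH\subset\overline{YpH}$. Shifting solutions shows that $p_t$ is invariant.

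\begin{prop}\label{p:pencil}
For every invariant projection $p$ we have
\[
J_f(t)\ge t\,\tau(p)+\log\det\big(Yp+X(1-p)\big),
\]
with equality for $p=p_t$. If $J_f$ is finite, then $\tau(p_t)=J_f'(t-)$.
\end{prop}

\begin{proof}
Replacing $Y$ by $e^tY$, we may assume $t=0$. Let $q$ be the range projection of $Yp$, so that $\tau(q)\le\tau(p)$. If $\tau(q)<\tau(p)$, both $Y$ and $f(z)$ have a kernel in $pH$, and both sides are $-\infty$. Otherwise $q$ is unitarily conjugate to $p$. Multiplying $f$ on the left by a unitary, we may then assume $q=p$.

Now $X$ and $Y$ are triangular, with corners $X_1,Y_1$ on $pH$ and $X_2,Y_2$ on $(1-p)H$. By {\bf b} we have $J_f=J_1+J_2$, where $J_i=J_{X_i-zY_i}$, and
\[
\det\big(Yp+X(1-p)\big)=\det Y_1\,\det X_2 .
\]
Apply Proposition \ref{p:trace} to $X_2-zY_2$ and to $Y_1-zX_1$. It shows that $J_2(r)$ decreases to $\log\det X_2$ as $r\to-\infty$, and that $J_1(r)-r\tau(p)$ decreases to $\log\det Y_1$ as $r\to+\infty$. This proves the inequality, which is an equality if $J_f\equiv-\infty$.

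Let $J_f$ be finite and $p=p_0$. A solution in $S_{-\infty,0}$ with $x_0=0$ extends by zero to an element of $\ker T_0=0$. Hence $\tau(p)=\dim S_{-\infty,0}=J_f'(0-)$. All terms of every solution lie in $pH$, so $X_1-zY_1$ has the same solutions as $f$. Theorem \ref{t:jensen} gives $J_1'(0-)=\tau(p)$, and hence $J_2'(0-)=0$. By convexity, $J_2$ is constant on $(-\infty,0]$ and $J_1(r)-r\tau(p)$ is constant on $[0,\infty)$. So equality holds.
\end{proof}

\section{Semidirect products and Ljapunov exponents}\label{s:cross}

Let $\Nh$ be a finite von Neumann algebra with trace $\tau$ as above, and let $\alpha$ be a trace preserving automorphism. Put $\Rh=\Nh\rtimes_\alpha\Z$, with $UaU^*=\alpha(a)$ and with the canonical extension of $\tau$. Consider $\Phi=\sum a_kU^k$ with $a_k\in\Nh$ and $\sum\|a_k\|e^{kt}<\infty$ for $t\in I$. Set
\[
\Phi_t=\sum_k a_ke^{kt}U^k,\qquad F_\Phi(t)=\log\ddet_\Rh\Phi_t .
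\]
Define $S_{s,t}(\Phi)$ as before, using sequences in $L^2(\Nh)$ and the equation
\begin{equation}\label{eq:tw}
\sum_k\alpha^n(a_k)\,x_{n+k}=0 .
\end{equation}

\begin{theorem}\label{t:cross}
The function $F=F_\Phi$ is either identically $-\infty$, or finite and convex. In the second case, for $s<t$ as in (Z) or (N),
\[
\dim_\Nh S_{s,t}(\Phi)=F'(t-)-F'(s+),
\]
and $S_{r,r}(\Phi)=0$ for $r\in I$. For a power series, $F(t)\to\log\ddet_\Nh a_0$ as $t\to-\infty$.
\end{theorem}

\begin{proof}
Take $\Mh=\Rh$ and $f_k=a_kU^k$. The automorphisms of $\Rh$ which fix $\Nh$ and send $U$ to $\zeta U$ preserve the trace. Hence $J_f=F$. We have
\[
U^nT_{nm}U^{-m}=e^{w(m)-w(n)}\alpha^n(a_{m-n}).
\]
Thus the unitary $\mathrm{diag}(U^n)$ conjugates $T$ into the operator in $\Nh\ot B(\ell^2)$ whose kernel is $S_{s,t}(\Phi)$. The kernel projections have the same trace and the same $(0,0)$-entry. Now apply Proposition \ref{p:trace} and Theorem \ref{t:jensen}.
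\end{proof}

\begin{rem}
The theorem also holds for polynomials with coefficients in $\Nh^\Delta$, if \eqref{eq:tw} is read in $\tilde\Nh$. The element $b=(1+\sum a_ka_k^*)^{-1/2}$ has positive determinant, and $b\Phi$ has bounded coefficients. Passing from $\Phi$ to $b\Phi$ preserves the solutions and changes $F$ by the constant $\log\det b$.
\end{rem}

Now let $\gamma$ be an ergodic automorphism of a probability space $(\Omega,P)$. Take $\Nh=M_d(L^\infty(\Omega))$ with $\tau=\int\mathrm{tr}\,dP$ and $\alpha(a)=a\circ\gamma$. Let $S_{s,t}(\omega)$ be the corresponding weighted space of $\C^d$-valued solutions of \eqref{eq:diff}. For $-\chi\in I$, let $V_\chi(\omega)$ be the space of two-sided solutions with $\|x_n\|\le e^{-\chi n+o(|n|)}$ as $|n|\to\infty$.

\begin{theorem}\label{t:osel}
Assume that $F=F_\Phi$ is finite. Then $F$ is piecewise linear with integer slopes. Write $F''=\sum_jr_j\delta_{-\chi_j}$, a locally finite sum on $I$ with integers $r_j\ge1$. For almost all $\omega$ the following hold.\\
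{\bf i} $\dim V_{\chi_j}(\omega)=r_j$, and $V_\chi(\omega)=0$ for all other $\chi$ with $-\chi\in I$.\\
{\bf ii} Every non-zero $x\in V_{\chi_j}(\omega)$ satisfies $\limsup_{n\to\infty}\frac1n\log\|x_{\pm n}\|=\mp\chi_j$.\\
{\bf iii} If $s<t$ in $I$ are not among the $-\chi_j$, then $S_{s,t}(\omega)=\bigoplus_{s<-\chi_j<t}V_{\chi_j}(\omega)$.
\end{theorem}

\begin{proof}
The kernel projection of an operator $T$ is the strong limit of $\eps(T^*T+\eps)^{-1}$, so it is computed pointwise in $\omega$. Hence
\[
\dim_\Nh S_{s,t}(\Phi)=\int\dim S_{s,t}(\omega)\,dP(\omega).
\]
In case (Z) the shift is a bijection $S_{s,t}(\omega)\to S_{s,t}(\gamma\omega)$, so the integrand is almost surely constant. By Theorem \ref{t:cross} the locally finite measure $F''$ gives integer mass to open intervals. It therefore has the stated form.

Off one null set we have $\dim S_{s,t}(\omega)=F''((s,t))$ and $S_{r,r}(\omega)=0$ for all rational $s<t$ and $r$ in $I$. The space $V_\chi(\omega)$ is the intersection of the $S_{s,t}(\omega)$ with $s<-\chi<t$. This gives {\bf i}. If one of the limits in {\bf ii} were smaller than stated, $x$ would lie in $S_{r,r}(\omega)$ for a rational $r$ close to $-\chi_j$. So {\bf ii} holds, and the sum in {\bf iii} is direct. It is contained in $S_{s,t}(\omega)$. Comparing dimensions with a slightly larger rational interval gives equality.

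It remains to show that the slopes themselves are integers. Fix $t_0\in I$. For $\zeta\in S^1$ and $l\ge1$ put $\Psi=\Phi+\zeta e^{-lt_0}U^l$. On a fixed compact subinterval of $I$ to the right of $t_0$ and for large $l$, we have
\[
\Psi_t=\zeta e^{l(t-t_0)}U^l(1+X_t)\quad\text{with}\quad\|X_t\|<1,\quad X=\bar\zeta e^{lt_0}U^{-l}\Phi .
\]
Here $\log\det(1+X_t)=-\mathrm{Re}\sum_{j\ge1}\tau((-X_t)^j)/j$. This does not depend on $t$, because $\tau$ only sees the constant coefficient. So $F_\Psi$ has slope $dl$ there. By the first part of the proof, all its slopes are integers.

For $r<t_0$ we have $\|\Psi_r-\Phi_r\|=e^{l(r-t_0)}\to0$ as $l\to\infty$. Since $\log\det$ is upper semicontinuous in norm, $(F_\Psi(r)-F(r))^+\to0$ uniformly in $\zeta$. On the other hand $\int F_\Psi(r)\,d\mu(\zeta)\ge F(r)$ by the last assertion of Proposition \ref{p:trace}. Thus $F_\Psi(r)\to F(r)$ in $L^1(\mu)$. For a suitable $\zeta$ and along a subsequence of $l$, there is convergence at all rational $r<t_0$ in $I$. Derivatives of convex functions converge wherever the limit is differentiable. So $F$ has integer slopes to the left of $t_0$, which was arbitrary.
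\end{proof}

\begin{rem}
If $\Phi$ is a power series with $0\in I$ and $\det a_0>0$, it follows that
\[
\log\det\Phi=\int\log|\det a_0|\,dP+\sum_j r_j\chi_j^+ .
\]
Exponential decay of the coefficients cannot be replaced here by decay faster than any power. The function $g(z)=\exp\big(-\frac{1+z}{1-z}-(1-z)^{-1/2}\big)$ is smooth on the closed disc and has no zero in the open disc. So $g(U)$ has no positive exponent. But $\log\det g(U)=\int\log|g|\,d\mu=-1$, whereas $\log|g(0)|=-2$.
\end{rem}

\section{The determinant of a polynomial operator}

We return to arbitrary $(\Nh,\tau,\alpha)$. The next theorem contains \eqref{eq:closed} as the case $t=0$.

\begin{theorem}\label{t:pencil}
Let $A,B\in\Nh^\Delta$. Let $p_t\in\Nh$ be the projection onto the closure of $\{x_0:x\in S_{-\infty,t}(B-AU)\}$. Then, with $F=F_{B-AU}$,
\begin{equation}\label{eq:pt}
F(t)=t\,\tau(p_t)+\tfrac12\log\ddet_\Nh\big(A\alpha(p_t)A^*+B(1-p_t)B^*\big).
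\end{equation}
If $F$ is finite, then $\tau(p_t)=F'(t-)$. The inequality $\ge$ holds in \eqref{eq:pt} with $p_t$ replaced by any projection $p\in\Nh$ for which the range projection of $A\alpha(p)$ dominates that of $Bp$.
\end{theorem}

\begin{proof}
Left multiplication by $b=(1+AA^*+BB^*)^{-1/2}$ adds $\log\det b$ to both sides and does not affect $p_t$ or the condition on $p$. So we may assume that $A$ and $B$ are bounded. Apply Proposition \ref{p:pencil} in $\Rh$ with $X=B$ and $Y=AU$. By the proof of Theorem \ref{t:cross}, the two meanings of $p_t$ agree. Finally $Z=AUp+B(1-p)$ satisfies $ZZ^*=A\alpha(p)A^*+B(1-p)B^*$.
\end{proof}

Let $\Phi=\sum_{k=0}^Na_kU^k$ with $a_k\in\Nh^\Delta$ and $N\ge1$. Since $\det U=1$, this covers Laurent polynomials as well. Define $N\times N$ matrices
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}-a_1&\cdots&-a_{N-1}&-a_N\\1&&&0\\&\ddots&&\vdots\\&&1&0\end{pmatrix},\qquad B=\mathrm{diag}(a_0,1,\dots,1).
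\end{equation}
The solutions for $B-AU$ are the sequences of vectors $(x_n,\dots,x_{n+N-1})$, where $x$ is a solution for $\Phi$. Multiply $B-e^tAU$ on the right by the matrix obtained from the identity by replacing its first column with $((e^tU)^j)_{0\le j<N}$. The product has first column $(\Phi_t,0,\dots,0)$ and a unitriangular lower right block. By {\bf b}, after multiplying the first row by the element $b$ of \S\,\ref{s:cross}, we get
\[
F_{B-AU}=F_\Phi .
\]
Here the trace on matrices is not normalized. Thus Theorem \ref{t:pencil} calculates $\det\Phi$.

We can now prove \eqref{eq:main}. Let $\gamma$ be ergodic, and let $a_k:\Omega\to M_d(\C)$ be measurable with $\log^+\|a_k\|$ integrable. Consider the vectors $(x_0,\dots,x_{N-1})\in\C^{Nd}$ which, for every real $t$, extend to a solution of \eqref{eq:diff} on $n\ge0$ with $x_n=O(e^{tn})$. Let $p(\omega)$ be the orthogonal projection onto the space of these vectors. With $A$ and $B$ as in \eqref{eq:AB}, put
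\[
\log c(\Phi)=\frac12\int_\Omega\log\det\Big(A(\omega)p(\gamma\omega)A(\omega)^*+B(\omega)\big(1-p(\omega)\big)B(\omega)^*\Big)\,dP(\omega).
\]

\begin{theorem}\label{t:poly}
We have $\det\Phi=0$ if and only if $c(\Phi)=0$. If $c(\Phi)>0$, then $p(\omega)$ has almost surely a constant rank $m$, the conclusions of Theorem \ref{t:osel} hold with $I=\R$, and $m+\sum r_j\le Nd$. Moreover, for all real $t$,
\[
\log\det\Phi_t=\log c(\Phi)+mt+\sum_jr_j(t+\chi_j)^+ .
\]
If $\log|\det a_0|$ is integrable, then $m=0$ and $\log c(\Phi)=\int\log|\det a_0|\,dP$.
\end{theorem}

\begin{proof}
The projections $p_t$ of Theorem \ref{t:pencil} are computed pointwise in $\omega$. As $t\to-\infty$ through the integers, $p_t(\omega)$ decreases to $p(\omega)$. It is eventually equal to $p(\omega)$, since the dimension is finite. Hence $p$ is measurable and inherits the property
\[
B(\omega)\,\mathrm{im}\,p(\omega)\subset A(\omega)\,\mathrm{im}\,p(\gamma\omega).
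\]
The inequality in Theorem \ref{t:pencil} now gives $\det\Phi\ge c(\Phi)$.

Suppose that $\det\Phi>0$. Theorem \ref{t:osel} applies, by the first remark in \S\,\ref{s:cross}. The slopes $F'(t-)=\tau(p_t)$ lie in $[0,Nd]$, so there are finitely many exponents. For $t<\min_j(-\chi_j)$ the trace of $p_t$ is a constant $m$, so that $p_t=p$. Formula \eqref{eq:pt} then reads $F(t)=mt+\log c(\Phi)$. In particular $c(\Phi)>0$. The formula for all $t$ follows from $F''=\sum r_j\delta_{-\chi_j}$.

For such $t$, the rank of $p(\omega)$ is $\dim S_{-\infty,t}(\omega)$, because a solution with zero initial vector extends by zero to an element of $S_{t,t}(\omega)=0$ for $B-AU$. The space $S_{-\infty,t}(\omega)$ is obtained from $S_{-\infty,t}(\gamma\omega)$ by adding $d$ unknowns and $d$ equations. So its dimension is at least that of $S_{-\infty,t}(\gamma\omega)$, and by ergodicity it is almost surely equal to $m$.

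The last assertion holds because $F(t)\to\int\log|\det a_0|\,dP$ as $t\to-\infty$.
\end{proof}

\section{The multiplicative ergodic theorem}

A sequence $Y_n$ in $\tilde\Mh$ tends to zero {\it almost uniformly} (a.u.) if for each $\eta>0$ there is a projection $e$ with $\tau(1-e)<\eta$ and $\|Y_ne\|\to0$. Such sequences are stable under sums. They are also stable under right multiplication by a fixed $c\in\tilde\Mh$: choose $e'$ with $\tau(1-e')<2\eta$ such that $ce'$ is bounded and $ce'=ece'$.

A subspace of $H$ is {\it essentially dense} if it contains $eH$ for projections $e$ with $\tau(1-e)$ arbitrarily small. Domains of affiliated operators have this property, and it passes to countable intersections. We put $\|\xi\|_2=\infty$ for $\xi\in\tilde\Mh\setminus H$.

\begin{lemma}\label{l:au}
Let $C_n$ and $\Lambda\ge0$ be in $\tilde\Mh$, and put $p_t=1_{[0,e^t)}(\Lambda)$. Let $\Theta\subset\R$ be countable and dense. Assume that for each $t\in\Theta$ there are positive $h_t,k_t\in\Mh$ with supports $p_t$ and $1-p_t$, and elements $y_{n,t}\in\Mh$, such that for all $n\ge1$
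\begin{equation}\label{eq:hk}
\|C_nh_t\|\le e^{nt},\qquad k_t=C_n^*y_{n,t},\qquad\|y_{n,t}\|\le e^{-nt}.
\end{equation}
Then the following assertions hold.\\
{\bf i} $|C_n|^{1/n}\to\Lambda$ a.u.\\
{\bf ii} If $\Lambda$ and all $C_n$ are injective, then $\frac1n\log|C_n|\to\log\Lambda$ a.u.\\
{\bf iii} $\lim_n\|C_n\xi\|_2^{1/n}=\lim_n\|\Lambda^n\xi\|_2^{1/n}$ for all $\xi$ in an essentially dense subspace of $H$.
\end{lemma}

\begin{proof}
Write $C_n=u_n\Lambda_n^n$ with $u_n$ unitary and $\Lambda_n=|C_n|^{1/n}$. Let $\psi$ be a Borel function and $t\in\Theta$. Suppose that $\psi$ vanishes on $[0,a)$ for some $a>e^t$, and that $|\psi(x)|\le Cx$. Then
\[
\|\psi(\Lambda_n)h_t\|\le Ca^{1-n}e^{nt}\to0 .
\]
Suppose instead that $\psi$ vanishes on $(a,\infty)$ for some $0<a<e^t$, and that $|\psi(x)|\le C/x$. Then
\[
\|\psi(\Lambda_n)k_t\|=\|\psi(\Lambda_n)\Lambda_n^nu_n^*y_{n,t}\|\le Ca^{n-1}e^{-nt}\to0 .
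\]
For $s<t$ in $\Theta$, the projection $p_t-p_s$ lies both in $h_t\tilde\Mh$ and in $k_s\tilde\Mh$. Let $\varphi(x)=x$ in case {\bf i} and $\varphi(x)=\log x$ in case {\bf ii}. For a constant $c$ and an interval $O$ which is a neighbourhood of $[e^s,e^t]$ in $[0,\infty)$, we conclude that
\begin{equation}\label{eq:off}
\big((\varphi-c)1_{O^c}\big)(\Lambda_n)\,(p_t-p_s)\to0\quad\text{a.u.}
\end{equation}
This also holds for $s=-\infty$, with $p_s=0$.

Fix $\eta,\delta>0$. Choose $t_0<\dots<t_l$ in $\Theta$, except that $t_0=-\infty$ in case {\bf i}, and put $q_j=p_{t_j}-p_{t_{j-1}}$ and $q=\sum q_j$. We can arrange that $\tau(1-q)<\eta$, and that there are constants $c_j$ and neighbourhoods $O_j$ of $[e^{t_{j-1}},e^{t_j}]$ with $|\varphi-c_j|\le\delta$ on $O_j$ and $O_i\cap O_j=\emptyset$ for $|i-j|\ge2$. Then
\begin{align*}
\big(\varphi(\Lambda_n)-\varphi(\Lambda)\big)q={}&\sum_j\big((\varphi-c_j)1_{O_j}\big)(\Lambda_n)\,q_j+\sum_j\big(c_j-\varphi(\Lambda)\big)q_j\\
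&+\sum_j\big((\varphi-c_j)1_{O_j^c}\big)(\Lambda_n)\,q_j .
\end{align*}
In the first sum, terms with indices of equal parity have orthogonal left supports and orthogonal right supports. So its norm is at most $2\delta$. The second sum has norm at most $\delta$. The third tends to zero a.u.\ by \eqref{eq:off}. Hence there is a projection $e\le q$ with $\tau(1-e)<2\eta$ and
\[
\limsup_n\|(\varphi(\Lambda_n)-\varphi(\Lambda))e\|\le3\delta .
\]
Apply this to the pairs $(2^{-i}\eta,1/i)$ and take the infimum of the resulting projections. This proves {\bf i} and {\bf ii}.

For {\bf iii} take the $\xi\in H$ with $p_t\xi\in h_tH$ for all $t\in\Theta$. They form a countable intersection of domains of affiliated operators. If $p_t\xi=\xi$, then $\|C_n\xi\|_2=O(e^{nt})$. If $p_t\xi\ne\xi$, then
\[
0<\|k_t\xi\|_2=\|y_{n,t}^*C_n\xi\|_2\le e^{-nt}\|C_n\xi\|_2 .
\]
So $\|C_n\xi\|_2^{1/n}$ tends to $\inf\{e^t:p_t\xi=\xi\}$. By the spectral theorem, so does $\|\Lambda^n\xi\|_2^{1/n}$.
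\end{proof}

\begin{theorem}\label{t:met}
Let $A\in\Nh^\Delta$ and $A_n=A\alpha(A)\cdots\alpha^{n-1}(A)$. There is a positive $\Lambda\in\Nh^\Delta$ such that the hypotheses of Lemma \ref{l:au} hold for $C_n=A_n^*$. In particular $(A_nA_n^*)^{1/2n}\to\Lambda$ a.u. For all $z\in\C$ we have
\begin{equation}\label{eq:brown}
\log\ddet_\Rh(z-AU)=\tau\big(\log\max(|z|,\Lambda)\big).
\end{equation}
Hence $\mu_{AU}$ is the rotation invariant measure whose radial part is the spectral distribution of $\Lambda$.
\end{theorem}

\begin{proof}
Put $G(t)=\log\det(e^t-AU)$, $\Psi=U-A^*$ and $\Phi=1-AU$. Since $\Psi_t^*U=e^t-AU$, we have
\[
F_\Psi(t)=G(t),\qquad F_\Phi(t)=t\tau(1)+G(-t).
\]
By Theorem \ref{t:cross}, $F_\Phi(t)\to0$ as $t\to-\infty$. So $G$ is finite and convex, and $G(t)-t\tau(1)\to0$ as $t\to+\infty$. Likewise $G(t)\to\log\det A$ as $t\to-\infty$.

The half line solutions for $\Psi$ satisfy $x_n=A_n^*x_0$. Those for $\Phi$ satisfy $y_0=A_ny_n$. Let $\Pi$ be the kernel projection belonging to $S_{-\infty,t}(\Psi)$. Its zeroth column gives the solution $x_n=e^{nt}\Pi_{n0}$. Therefore $h_t=\Pi_{00}$ satisfies $\|A_n^*h_t\|\le e^{nt}$. By Theorem \ref{t:pencil}, its support $p_t$ has trace $G'(t-)$.

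In the same way $S_{-\infty,-t}(\Phi)$ gives a positive element $k_t=A_ny_{n,t}$ with
\[
\|y_{n,t}\|\le e^{-nt}\quad\text{and}\quad\sum_ne^{2nt}\|y_{n,t}\|_2^2<\infty .
\]
Its support has trace $\tau(1)-G'(t+)$. Now
\[
\tau(k_th_t)=\tau(y_{n,t}^*A_n^*h_t)\to0\qquad(n\to\infty),
\]
so the supports of $h_t$ and $k_t$ are orthogonal. They are complementary if $G$ is differentiable at $t$. Let $\Theta$ be a countable dense set of such points.

The family $p_t$ is increasing. It is left continuous and tends to $1$, because $\tau(p_t)=G'(t-)$. Hence $p_t=1_{[0,e^t)}(\Lambda)$ for a positive $\Lambda\in\tilde\Nh$, and \eqref{eq:hk} holds. Moreover
\[
G(t)=t\tau(1)+\int_t^\infty\tau(1-p_r)\,dr=\tau\big(\log\max(e^t,\Lambda)\big).
\]
This shows that $\Lambda\in\Nh^\Delta$. The automorphisms $U\mapsto\zeta U$ give \eqref{eq:brown} for $z\ne0$, and $t\to-\infty$ gives it for $z=0$. The Brown measure is identified by the uniqueness in {\bf c}.
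\end{proof}

For $\alpha=\mathrm{id}$ the theorem says that $|X^n|^{1/n}$ converges almost uniformly for every $X\in\Mh^\Delta$. For $\Nh=M_d(L^\infty(\Omega))$ it gives the formulas of \cite{D}, Theorem 9, for $\det(1-AU)$ and $\mu_{AU}$ under the sole assumption $\log^+\|A\|\in L^1$, with $-\infty$ allowed as an exponent. Comparing \eqref{eq:brown} with Theorem \ref{t:osel} shows that our exponents for $1-AU$ are the finite classical ones.

\begin{cor}\label{c:bhl}
Let $\Mh$ be finite with separable predual, and let $\gamma$ be a measure preserving automorphism of a standard probability space $(\Omega,P)$. Let $c:\Omega\to\tilde\Mh$ be measurable with $\int\tau(\log^+|c(\omega)|)\,dP<\infty$, and put
\[
C_n(\omega)=c(\gamma^{n-1}\omega)\cdots c(\omega).
\]
For almost all $\omega$ there is $\Lambda(\omega)\ge0$ such that assertions {\bf i} and {\bf iii} of Lemma \ref{l:au} hold for $C_n(\omega)$. If $\int\|\log|c(\omega)|\,\|_1\,dP<\infty$, then also
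\[
\tfrac1n\log|C_n(\omega)|\to\log\Lambda(\omega)\quad\text{a.u.}
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{t:met} to $\Nh=L^\infty(\Omega)\ot\Mh$ and $A=c^*$. The hypotheses of Lemma \ref{l:au} consist of countably many relations. So they hold in almost every fibre, and the lemma applies there. Under the last assumption, \eqref{eq:brown} gives $\det\Lambda=\det A>0$. Then $\Lambda(\omega)$ and all $C_n(\omega)$ are injective for almost all $\omega$.
\end{proof}

\begin{rem}
The hypothesis $\int\|\log|c|\,\|_2\,dP<\infty$ of \cite{BHL} implies both integrability conditions. Thus the corollary proves Conjectures 1 and 2 of that paper, as numbered in the arXiv version. A non-invertible $\gamma$ can be treated through its natural extension, since $h_t$, $k_t$ and $y_{n,t}$ depend only on the $\alpha^j(A)$ with $j\ge0$.
\end{rem}

\section{An application to the rotation algebras}\label{s:rot}

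Let $\zeta\in S^1$ not be a root of unity. Let $v(z)=\sum v_kz^k$ be holomorphic for $e^{-h}<|z|<e^h$, and let $E\in\C$. For $|t|<h$, denote by $L(t)$ the top Ljapunov exponent of
\[
\eta\longmapsto\begin{pmatrix}E-v(e^t\eta)&-1\\1&0\end{pmatrix}
\]
over the rotation of $S^1$ by $\zeta$. Avila \cite{A} showed that $L$ is piecewise linear with integer slopes. In \cite{GJYZ} its break points are identified, for real potentials, with limits of Ljapunov exponents of truncated dual equations. We find that they are the growth rates of the untruncated equation itself.

\begin{cor}
For almost all $\eta\in S^1$ and all $|t|<h$, the solutions of
\[
\sum_kv_kx_{n+k}+\big(\zeta^n\eta+\overline{\zeta^n\eta}\big)x_n=Ex_n\qquad(n\in\Z)
\]
with $|x_n|\le e^{tn+o(|n|)}$ form a space of dimension $L'(t+)-L'(t-)$.
\end{cor}

\begin{proof}
Let $Y$ be the coordinate function in $\Rh=L^\infty(S^1)\rtimes_\zeta\Z$. The equation belongs to $\Phi=v(U)+Y+Y^*-E$. The unitary $V=Y^*$ satisfies $VUV^*=\zeta U$. So $\Rh$, with the same trace, is also the crossed product of the algebra $L^\infty(S^1)$ generated by $U$, with canonical unitary $V$. In this description
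\[
\Phi_tV=1+\big(v(e^tU)-E\big)V+V^2 .
\]
The transfer matrix of this polynomial is the matrix above, whose exponents are $\pm L(t)$. By \cite{D}, Theorem 10, we have $F_\Phi(t)=L(t)$. Theorem \ref{t:osel} completes the proof.
\end{proof}

\end{document}
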